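\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{pgfplots}
\pgfplotsset{compat=1.18}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}

\title{The Optimal Prophet Inequality with\\ a Conservative Prediction of Unknown Quality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prophet inequality in which the gambler is told a number between $\alpha M$ and $M$, where $M$ is the realized maximum. Br\"ustle, Cohen and Leonardi showed that the best competitive ratio is $1/(2-\alpha)$ when $\alpha$ is known. For unknown $\alpha$, they gave an algorithm with ratio between $1/2+\alpha^3/4$ and $1/2+\alpha/4$.

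We give a threshold algorithm that does not know $\alpha$ and has ratio $\min\{1/(2-\alpha),\,3/4\}$ for all $\alpha\in[0,1]$ at once. Among algorithms that keep the classical guarantee of $1/2$, this is optimal at every $\alpha$. In particular, not knowing $\alpha$ costs nothing when $\alpha\le 2/3$. We also determine the entire trade-off between robustness and consistency, and show that the ratio of the earlier algorithm is exactly $1/2+\alpha/4$.
\end{abstract}

\section{Introduction}

A gambler inspects independent non-negative random variables $X_1,\dots,X_n$ one at a time. She knows their distributions and may keep one value, but a value that she passes over is lost. Her benchmark is a prophet who earns
\[
\opt=\E[M],\qquad M=\max_{i\in[n]}X_i .
\]
The prophet inequality says that she can earn $\opt/2$, that a single threshold is enough for this, and that no larger constant is possible \cite{KS77,SC84}.

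Br\"ustle, Cohen and Leonardi \cite{BCL26} placed this problem in the framework of algorithms with predictions \cite{MV22}. Before the first arrival, the gambler receives a \emph{conservative prediction} $\tilde v$ with
\[
\alpha M\;\le\;\tilde v\;\le\;M ,
\]
and an adversary chooses $\tilde v$ within this range. An algorithm that is not told the quality $\alpha\in[0,1]$ has a competitive ratio $f(\alpha)$ for each $\alpha$. The value $f(0)$ is its \emph{robustness} and $f(1)$ is its \emph{consistency}.

The central question of \cite{BCL26} is how large $f$ can be if the classical guarantee $f(0)=1/2$ must be preserved. Their algorithm satisfies
\begin{equation}\label{eq:old}
\frac12+\frac{\alpha^3}{4}\;\le\; f(\alpha)\;\le\;\frac12+\frac{\alpha}{4}.
\end{equation}
The upper bound in \eqref{eq:old} concerns that algorithm only. For arbitrary algorithms they prove two limits: $f(\alpha)\le 1/(2-\alpha)$ even if $\alpha$ is known, and $f(1)\le 3/4$ if $f(0)\ge1/2$. We show that a single algorithm meets these limits at every $\alpha$.

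\subsection{Our Results and Techniques}

\paragraph{The Optimal $\alpha$-Oblivious Algorithm}
As in \cite{BCL26}, we fix a base threshold $\tau$ from the distributions and accept the first value that reaches $\max\{\tau,\tilde v\}$. What is new is the choice of $\tau$.

\medskip
\noindent\textbf{Theorem (Optimal Ratio for Unknown $\alpha$)} There is a base threshold, independent of $\alpha$, whose competitive ratio is
\[
f(\alpha)=\min\Bigl\{\frac1{2-\alpha},\ \frac34\Bigr\}\qquad\text{for all }\alpha\in[0,1].
\]
No algorithm with robustness $1/2$ has a larger ratio at any $\alpha$.
\medskip

The new ratio exceeds even the upper bound in \eqref{eq:old} for all $0<\alpha<1$; see Figure~\ref{fig:ratio}. At $\alpha=2/3$, the guarantee rises from about $0.574$ to $0.75$.

The difficulty is that different values of $\alpha$ call for different thresholds. We measure the height of a threshold by a number $b$, where $b^2$ is roughly the share of $\opt$ that is lost when no value reaches $\tau$. If $\alpha$ is known, the height $b=(1-\alpha)/(2-\alpha)$ gives the optimal ratio. The algorithm of \cite{BCL26} corresponds to the fixed height $1/2$. We instead let the height depend on the instance, through the probability mass just above the threshold, in the range $[\tau,3\tau/2]$. On an instance that is nearly worst-case for some $\alpha\le2/3$, this mass identifies $\alpha$ well enough to select the right height. On other instances there is enough slack to absorb a wrong height. Lemma~\ref{lem:key} expresses both facts in one inequality.

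To prove that inequality, we shift probability between two values whose ratio exceeds $1/\alpha$ until one of them disappears. In suitable coordinates all relevant quantities are linear along this shift. We are left with instances whose values lie within a factor $1/\alpha$ of each other, and on these the loss has a closed form.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{axis}[width=0.72\textwidth,height=6.5cm,axis lines=left,xlabel={$\alpha$},ylabel={Competitive ratio},xmin=0,xmax=1,ymin=0.45,ymax=1.02,grid=major,legend pos=north west,legend cell align=left]
\addplot[domain=0:1,samples=80,black,dotted,thick]{1/(2-x)};
\addlegendentry{Known $\alpha$}
\addplot[domain=0:1,samples=121,blue,very thick]{min(1/(2-x),0.75)};
\addlegendentry{Theorem~\ref{thm:main}}
\addplot[domain=0:1,samples=2,red,dashed,thick]{0.5+x/4};
\addlegendentry{Upper bound in \eqref{eq:old}}
\addplot[domain=0:1,samples=80,red,thick]{0.5+x^3/4};
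\addlegendentry{Lower bound in \eqref{eq:old}}
\end{axis}
\end{tikzpicture}
\caption{The optimal ratio of a $1/2$-robust algorithm, compared with the earlier bounds.}
\label{fig:ratio}
\end{figure}

\paragraph{Trading Robustness for Consistency}
The same reduction shows what can be gained by giving up some robustness.

\medskip
\noindent\textbf{Theorem (Robustness--Consistency Frontier)} For every $s\in[1/2,1)$ there is a base threshold with $f(\alpha)\ge 2s(1-s)+s^2\alpha$ for all $\alpha$. Its robustness $2s(1-s)$ and consistency $2s-s^2$ are Pareto-optimal among all online algorithms.
\medskip

The case $s=1/2$ is the threshold of \cite{BCL26}, so the upper bound in \eqref{eq:old} is its true ratio. The lines in the theorem are the tangents of $1/(2-\alpha)$, so we also recover their result for known $\alpha$.

One might expect that our impossibility bounds can be met at all $\alpha$ simultaneously for every $s$, as they can for $s=1/2$. Proposition~\ref{prop:no} shows that this is false when $s$ is close to $1$. We do not determine the value of $s$ at which it first fails.

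\subsection{Related Work}

The model, the form $\max\{\tau,\tilde v\}$ of the algorithm, and the thresholds of Section~\ref{sec:frontier} are due to \cite{BCL26}. So are the two impossibility bounds that our main algorithm matches, which we reprove in Section~\ref{sec:impossible}. To our knowledge, \eqref{eq:old} was the best result for unknown $\alpha$. Their analysis for known $\alpha$ rests on prophet inequalities for bounded variables \cite{HK81,SC88}. Correa et al.\ \cite{CFJ26} recently revisited threshold rules without predictions, including the bounded case.

Two tools in our reduction are borrowed. The splitting of a variable into scaled Bernoulli variables appears in Ekbatani, Niazadeh, Nuti and Vondr\'ak \cite{ENNV24} and is also used in \cite{BCL26}. The shifting of mass between two points that do not interact is modeled on the Motzkin--Straus proof of Tur\'an's theorem \cite{MS65}.

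Guarantees over the whole range of prediction errors have been studied for one-way trading \cite{ADEL24} and one-max search \cite{BCPA25}, where there is no product prior on the input. Other kinds of advice for stopping problems include a predicted maximum in the secretary problem \cite{AGKK20} and oracle queries about future values \cite{HHL24}.

\section{Model and Definitions}

\paragraph{Predictions and Competitive Ratios}
An instance consists of independent non-negative variables $X_1,\dots,X_n$ with $0<\opt<\infty$. A prediction $\tilde v$ may depend on the whole realization. It has \emph{quality} $\alpha$ if $\alpha M\le\tilde v\le M$ always holds. An algorithm may be randomized, and it sees the distributions and $\tilde v$ but not $\alpha$. Its ratio $f(\alpha)$ is the infimum of $\E[\alg]/\opt$ over all instances and all predictions of quality $\alpha$. Raising $\alpha$ only restricts the adversary, so $f$ is non-decreasing. Throughout, we write
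\[
\delta=1-\alpha,\qquad \rho=\frac{\delta}{1+\delta}=1-\frac1{2-\alpha}.
\]

\paragraph{Threshold Algorithms}
We handle point masses by random tie-breaking. A \emph{threshold pair} is a pair $(\tau,q)$ with $\tau\ge0$ and $\Pr[M<\tau]\le q\le\Pr[M\le\tau]$. Values above $\tau$ are \emph{active}, and values below $\tau$ are not. Each value equal to $\tau$ is active independently with a probability $p$, chosen so that $q$ is the probability that no value is active. Such a $p$ exists by continuity. The algorithm with pair $(\tau,q)$ accepts the first active value that is at least $\tilde v$.

The threshold pairs form a connected curve, namely the graph of the distribution function of $M$ with its jumps filled in. The following quantities are continuous along it:
\[
W_\tau=\E[\max\{M,\tau\}],\qquad K_\tau=2\int_\tau^{3\tau/2}\Pr[M>t]\,dt,\qquad
B=\tau q-\int_0^\tau\Pr[M\le t]\,dt .
\]
Here $B$ equals $\E[M\cdot\mathbf 1\{\text{no value is active}\}]$.

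\paragraph{Notation}
It is convenient to discard the inactive values and rescale so that $\tau=1$.

\begin{definition}
A \emph{system} is a finite family of independent integrable variables $A_i$ with values in $\{0\}\cup[1,\infty)$, such that $N=\max_iA_i$ satisfies $q:=\Pr[N=0]\in(0,1)$. Its \emph{loss} is
\[
L_\alpha=N-\min\{A_i: A_i>0,\ A_i\ge\alpha N\}\quad\text{if }N>0,
\]
and $L_\alpha=0$ otherwise. We put
\[
H_\alpha=\E[L_\alpha],\qquad W=\E[\max\{N,1\}],\qquad K=2\int_1^{3/2}\Pr[N>t]\,dt,\qquad b=\sqrt{q/W},
\]
and call $b\in(0,1)$ the \emph{height} of the system.
\end{definition}

A threshold pair with $\tau>0$ and $0<q<1$ defines a system: let $A_i=X_i/\tau$ if $X_i$ is active, and $A_i=0$ otherwise. It has the same $q$, and $W=W_\tau/\tau$ and $K=K_\tau/\tau$.

\begin{claim}\label{cl:regret}
For such a pair and every prediction of quality $\alpha$,
\[
B\le\tau q,\qquad \opt=\tau(W-q)+B,\qquad \opt-\E[\alg]\le B+\tau H_\alpha .
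\]
\end{claim}

\begin{proof}
If no value is active, then $M\le\tau$, which gives the first bound. Otherwise $M=\tau N$, and the identity follows from $\E[N]=W-q$. In the latter case some active value equals $M\ge\tilde v$, so the algorithm accepts a value. That value is active and at least $\alpha M$, so it is at least $\tau(N-L_\alpha)$.
\end{proof}

The proof does not use the arrival order. Hence all of our guarantees hold even if the order is chosen after the values and the tie-breaking coins are known.

\section{\texorpdfstring{$\alpha$}{alpha}-Oblivious Algorithms}\label{sec:main}

We first define the threshold and state the main theorem, together with the inequality behind it. Section~\ref{sec:canonical} reduces this inequality to a simple class of systems. Sections~\ref{sec:low} and~\ref{sec:high} prove it for heights below and above $\rho$, and Section~\ref{sec:proof} concludes.

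\subsection{The Mechanism}

\begin{definition}
A threshold pair $(\tau,q)$ is \emph{balanced} if
\begin{equation}\label{eq:rule}
2\sqrt{q\,\tau\,W_\tau}+\min\{K_\tau,\,W_\tau/2\}=W_\tau .
\end{equation}
\end{definition}

A balanced pair always exists. At $\tau=0$ the left side of \eqref{eq:rule} is $0$ and the right side is $\opt$. As $\tau\to\infty$ we have $q\to1$ and $W_\tau/\tau\to1$, so the left side is eventually the larger one. The intermediate value theorem applies along the curve of threshold pairs.

For example, let $0<\alpha\le2/3$, let $X_1=1$, and let $X_2=1/\alpha$ with probability $\alpha$ and $0$ otherwise. This is the hardest instance for known $\alpha$. At $\tau=1$ we have $W_\tau=2-\alpha$ and $K_\tau=\alpha$, so \eqref{eq:rule} selects the height $b=\rho$.

\begin{theorem}\label{thm:main}
For every instance, every balanced pair, every $\alpha\in[0,1]$ and every prediction of quality $\alpha$,
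\[
\E[\alg]\;\ge\;\min\Bigl\{\frac1{2-\alpha},\ \frac34\Bigr\}\cdot\opt .
\]
Conversely, every algorithm with $f(0)\ge1/2$ has $f(\alpha)\le\min\{1/(2-\alpha),3/4\}$ for all $\alpha$.
\end{theorem}

The main work is the next lemma. The factor $1-2b-K/W$ in it does not depend on $\alpha$, which is why one threshold can serve all values of $\alpha$.

\begin{lemma}\label{lem:key}
For every $\alpha\in[0,2/3]$ and every system of height $b\in[1/4,1/2]$,
\begin{equation}\label{eq:key}
\frac{q+H_\alpha}{W}\;\le\;\rho+2(\rho-b)\Bigl(1-2b-\frac KW\Bigr).
\end{equation}
\end{lemma}

\subsection{Reduction to Canonical Instances}\label{sec:canonical}

\begin{definition}
A system is \emph{Bernoulli} if each $A_i$ has support $\{0,v_i\}$ and the numbers $v_i\ge1$ are distinct. For $\alpha\in(0,1)$, it is \emph{$\alpha$-narrow} if in addition all $v_i$ lie in $J=[v,v/\alpha]$, where $v=\min_iv_i$.
\end{definition}

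\begin{lemma}\label{lem:reduce}
Fix $b,\bar\alpha\in(0,1)$ and continuous functions $\nu,c:[0,\bar\alpha]\to\mathbb R$. Suppose that
\begin{equation}\label{eq:linear}
H_\alpha+\nu(\alpha)K\le c(\alpha)W
\end{equation}
for every $\alpha\in(0,\bar\alpha]$ and every $\alpha$-narrow system of height $b$. Then \eqref{eq:linear} holds for every $\alpha\in[0,\bar\alpha]$ and every system of height $b$.
\end{lemma}

We prove Lemma~\ref{lem:reduce} in Appendix~\ref{app:reduce}. We next compute $H_\alpha$ and $K$ for an $\alpha$-narrow system. Put
\[
x=v-1,\qquad z=\frac1W,\qquad G(t)=\frac{\Pr[N\le t]}{W},\qquad y=\frac1{|J|}\int_JG(t)\,dt,\qquad m=y-b^2 .
\]
The function $G$ is non-decreasing. It equals $b^2$ on $[1,v)$ and $z$ on $[v/\alpha,\infty)$. In particular, $b^2\le y\le z\le1$.

\begin{lemma}\label{lem:narrow}
Every $\alpha$-narrow system satisfies the following.
\begin{enumerate}[label=(\roman*)]
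\item $z-y=\alpha\bigl((1-b^2)/v-m\bigr)\le\alpha/v$.
\item $H_\alpha/W=\delta(1-b)^2-D$, where
\[
D=\delta\,\frac{(y-b)^2+xm^2}{y}+V,\qquad V=zb^2\int_J\Bigl(\frac1{G(t)}-\frac1y\Bigr)dt\;\ge\;0 .
\]
\item If $\alpha\le2/3$, then $K/W=\alpha(1-b)+\Delta$, where
\[
\Delta=\alpha(b-y)-\alpha(1-b^2)\frac xv+\theta m+e .
\]
Here $\theta=\min\{1,2x\}$. Also $e=2\int_v^{3/2}(y-G(t))\,dt\ge0$ if $v<3/2$, and $e=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Divide the identity $W=1+\int_1^\infty\Pr[N>t]\,dt$ by $W$. Since $|J|=v\delta/\alpha$,
\[
1=z+x(z-b^2)+\frac{v\delta}\alpha(z-y)=b^2+vm+\frac v\alpha(z-y).
\]

(ii) In a narrow system, $L_\alpha$ is the largest non-zero value minus the smallest one. So it is the length of the set of $t\in J$ such that some non-zero value is at most $t$ and some value exceeds $t$. These two events depend on disjoint sets of variables. Their probabilities are $1-q/\Pr[N\le t]$ and $\Pr[N>t]$. Therefore
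\[
\frac{H_\alpha}W=\int_J(z-G)\Bigl(1-\frac{b^2}G\Bigr)dt=|J|(z-y)\frac my-V=\delta(1-y-xm)\frac my-V,
\]
where the last step uses (i). Now substitute $(1-y)m=y(1-b)^2-(y-b)^2$. Jensen's inequality gives $V\ge0$.

(iii) As $v/\alpha\ge3/2$, we have $K/W=2\int_1^{3/2}(z-G)\,dt=(z-y)+\theta m+e$. Substituting (i) gives the formula. Finally, $e\ge0$ because $G$ is non-decreasing and $[v,3/2]$ is an initial segment of $J$.
\end{proof}

Set $g=\rho-b$. We have the identities
\[
b^2+\delta(1-b)^2=\rho+(1+\delta)g^2,\qquad 1-2b-\alpha(1-b)=(1+\delta)g .
\]
By Lemma~\ref{lem:narrow}, inequality \eqref{eq:key} for an $\alpha$-narrow system is therefore equivalent to
\begin{equation}\label{eq:goal}
2g\Delta\;\le\;D+(1+\delta)g^2 .
\end{equation}
In the next two subsections the system is $\alpha$-narrow, with $0<\alpha\le2/3$ and $1/4\le b\le1/2$.

\subsection{Low Threshold Bound}\label{sec:low}

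When $b\le\rho$, we must show that a large value of $K$ forces a large deficit $D$. We begin with the term $e$, which is paid for by the Jensen gap $V$.

\begin{claim}\label{cl:variance}
Suppose that $v<3/2$, and let $\Gamma=(1-2x)(2-3\alpha+2x)/v$. Then
\[
2g\bigl(\alpha(b-y)+e\bigr)\;\le\;\frac{\delta(y-b)^2}{y}+V+\frac{g^2}{\delta}(\alpha^2+\Gamma).
\]
\end{claim}

\begin{proof}
The point $3/2$ cuts $J$ into intervals of lengths $\ell_1=3/2-v>0$ and $\ell_2=v/\alpha-3/2\ge0$, and $\Gamma=4\alpha\ell_1\ell_2/v$. If $\ell_2=0$, then $e=0$, and the claim follows from the AM--GM inequality and $y\le1$.

Otherwise, let $y_1\le y_2$ be the averages of $G$ on the two intervals. Then
\[
e=2\ell_1(y-y_1)=2\ell_2(y_2-y),\qquad y_2-y_1=\frac e2\cdot\frac{|J|}{\ell_1\ell_2}=\frac{2\delta e}\Gamma .
\]
Applying Jensen's inequality on each interval and using $z\ge y_2$, we obtain
\begin{equation}\label{eq:V}
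V\ge zb^2\Bigl(\frac{\ell_1}{y_1}+\frac{\ell_2}{y_2}-\frac{|J|}y\Bigr)=zb^2\,\frac{e(y_2-y_1)}{2yy_1y_2}\ge\frac{\delta(be)^2}{\Gamma yy_1}.
\end{equation}
By Lemma~\ref{lem:narrow}(i) we have $y_2-y\le z-y\le\alpha/v$, and so
\begin{equation}\label{eq:e}
e^2=4\ell_1\ell_2(y-y_1)(y_2-y)\le\Gamma(y-y_1).
\end{equation}
Write $\alpha(b-y)+e=(\alpha-e/y)(b-y)+be/y$ and apply AM--GM to each of the two terms:
\[
2g\bigl(\alpha(b-y)+e\bigr)\le\frac{\delta(y-b)^2}y+\frac{\delta(be)^2}{\Gamma yy_1}+\frac{g^2}\delta\Bigl[y\Bigl(\alpha-\frac ey\Bigr)^2+\frac{\Gamma y_1}y\Bigr].
\]
The second term on the right is at most $V$ by \eqref{eq:V}. The bracket equals $\alpha^2y-2\alpha e+(e^2+\Gamma y_1)/y$, which is at most $\alpha^2+\Gamma$ by \eqref{eq:e}.
\end{proof}

\begin{lemma}\label{lem:low}
Inequality \eqref{eq:goal} holds if $b\le\rho$.
\end{lemma}

\begin{proof}
Here $g\ge0$. Suppose first that $v\ge3/2$. Since $1+b\le v$,
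\[
\Delta=\delta m+\alpha(1-b)\Bigl(\frac{1+b}v-1\Bigr)\le\delta m .
\]
Also $D\ge\delta m^2/2$. Hence $2g\Delta\le\delta m^2/2+2\delta g^2\le D+(1+\delta)g^2$.

Now suppose that $v<3/2$, so that $\theta=2x$. Expanding $\Gamma$ gives
\[
\alpha^2+\Gamma=\delta(1+\delta)+x\Bigl(\frac{9\alpha}v-4\Bigr).
\]
After we apply Claim~\ref{cl:variance}, every remaining term of \eqref{eq:goal} carries a factor $x$. It thus suffices to show that
\begin{equation}\label{eq:remain}
4gm-\frac{\delta m^2}y+\frac{g^2}\delta\Bigl(\frac{9\alpha}v-4\Bigr)\le\frac{2g\alpha(1-b^2)}v .
\end{equation}
Let $c=4g/\delta$. From $\rho\le(1+\delta)/4$ and $b\ge1/4$ we get $c\in[0,1]$. Since $m^2/y\ge2cm-c^2y$ and $y=m+b^2$,
\[
4gm-\frac{\delta m^2}y\le\delta\bigl((c^2-c)m+c^2b^2\bigr)\le\frac{16b^2g^2}\delta .
\]
So \eqref{eq:remain} follows from
\[
\frac g\delta\bigl(9\alpha-4v(1-4b^2)\bigr)\le2\alpha(1-b^2).
\]
As $0\le g/\delta\le1/4$ and $v\ge1$, it is enough that $9\alpha-4(1-4b^2)\le8\alpha(1-b^2)$, that is,
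\[
\alpha(1+8b^2)\le4(1-2b)(1+2b).
\]
This is the product of two bounds. First, $1-2b\ge1-2\rho=\alpha/(2-\alpha)\ge\alpha/2$. Second, $1+8b^2\le2(1+2b)$ because $b\le1/2$.
\end{proof}

\subsection{High Threshold Bound}\label{sec:high}

When $b>\rho$, we must show that a small value of $K$ forces a large deficit. We use the following elementary inequality.

\begin{claim}\label{cl:poly}
Let $0\le j\le2b^2$ and $\lambda=b^2/y\in(0,1]$, and put $P=(y-b)^2/y-2j(y-b)+j^2$. Then
\[
P\ge0\qquad\text{and}\qquad P+3jm\ge2j(1-b^2)\lambda .
\]
\end{claim}

\begin{proof}
Since $y\le1$, we have $P\ge(y-b-j)^2\ge0$. For the second bound, substitute $y=b^2/\lambda$ and $m=b^2(1-\lambda)/\lambda$ and expand:
\begin{equation}\label{eq:sos}
\lambda\bigl(P+3jm-2j(1-b^2)\lambda\bigr)=(\lambda-b-j\lambda)^2+j(1-\lambda)\bigl(j\lambda-b^2(2\lambda-1)\bigr).
\end{equation}
The right side is clearly non-negative if $j\lambda\ge b^2(2\lambda-1)$. Otherwise $\xi=\lambda-1/2$ is positive, and $j\lambda<2b^2\xi\le\xi/2$. Then $\lambda-b-j\lambda\ge\xi/2$, so the first term in \eqref{eq:sos} is at least $\xi^2/4$. As $1-\lambda\le\lambda$, the second term is at least $-j\lambda\cdot2b^2\xi\ge-\xi^2/4$.
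\end{proof}

\begin{lemma}\label{lem:high}
Inequality \eqref{eq:goal} holds if $b>\rho$.
\end{lemma}

\begin{proof}
Let $j=-g\alpha/\delta>0$. From $\alpha\le2/3$ we get $\alpha/\delta\le2$ and $\rho\ge1/4$. Hence $j\le2(b-1/4)\le2b^2$. We also have $\alpha^2\le\delta(1+\delta)$, so that $(1+\delta)g^2\ge\delta j^2$. Using $e\ge0$ and $1/\alpha\ge3/2$,
\[
2g\Delta\le2\delta j\Bigl(y-b+(1-b^2)\frac xv-\frac32\theta m\Bigr).
\]
We drop $V\ge0$ from $D$ and divide \eqref{eq:goal} by $\delta$. In the notation of Claim~\ref{cl:poly}, it suffices to prove
\begin{equation}\label{eq:high}
P+3j\theta m+\frac{xm^2}y\;\ge\;2j(1-b^2)\frac x{1+x}.
\end{equation}
By that claim, $P+3j\theta m\ge\theta(P+3jm)\ge2j(1-b^2)\theta\lambda$. Next, with $\kappa=(1-\lambda)^2/(4\lambda)$, we have $m^2/y=4b^2\kappa\ge2j(1-b^2)\kappa$. So \eqref{eq:high} follows from
\[
\theta\lambda+\kappa x\ge\frac x{1+x}.
\]
If $x\le1/2$, the left side is $x(2\lambda+\kappa)$, and $2\lambda+\kappa=1+(3\lambda-1)^2/(4\lambda)\ge1$. If $x>1/2$, then $\theta=1$. Since $\kappa\ge(1-\sqrt\lambda)^2$, the Cauchy--Schwarz inequality gives $(\lambda+\kappa x)(1+1/x)\ge1$.
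\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For fixed $b$, inequality \eqref{eq:key} has the form \eqref{eq:linear}, with $\nu=2(\rho-b)$ and $c=\rho-b^2+2(\rho-b)(1-2b)$. Both are continuous in $\alpha$. Lemmas~\ref{lem:low} and~\ref{lem:high} prove it for narrow systems. Lemma~\ref{lem:reduce} with $\bar\alpha=2/3$ extends it to all systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse is Corollary~\ref{cor:upper}. For the guarantee we may assume $\alpha\le2/3$, because a prediction of higher quality also has quality $2/3$.

Let $(\tau,q)$ be balanced and put $b=\sqrt{q\tau/W_\tau}$. Equation \eqref{eq:rule} says that
\[
1-2b=\min\{K_\tau/W_\tau,\,1/2\},
\]
so $b\in[1/4,1/2]$. In particular $\tau,q>0$. Also $q<1$, since $q=1$ would give $W_\tau=\tau$ and $b=1$. Thus the pair defines a system of height $b$.

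If $K/W\le1/2$, the last term of \eqref{eq:key} is zero. If $K/W>1/2$, then $b=1/4\le\rho$ and that term is non-positive. In both cases Lemma~\ref{lem:key} gives $q+H_\alpha\le\rho W$. By Claim~\ref{cl:regret},
\[
\opt-\E[\alg]\le B+\tau(\rho W-q)=\rho\cdot\opt-(1-\rho)(\tau q-B)\le\rho\cdot\opt .
\]
Since $1-\rho=1/(2-\alpha)$, the theorem follows.
\end{proof}

\section{Trading Robustness for Consistency}\label{sec:frontier}

We now drop the requirement $f(0)=1/2$. For $s\in[1/2,1)$, choose a threshold pair with
\begin{equation}\label{eq:Ts}
B=(1-s)^2\,\opt .
\end{equation}
Such a pair exists because $B$ moves continuously from $0$ to $\opt$, and it has $\tau>0$ and $0<q<1$. For continuous distributions, \eqref{eq:Ts} defines the threshold denoted $T_X(2s-s^2)$ in \cite{BCL26}.

\begin{theorem}\label{thm:frontier}
For every $s\in[1/2,1)$, the algorithm defined by \eqref{eq:Ts} satisfies
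\[
f(\alpha)\ge2s(1-s)+s^2\alpha\qquad\text{for all }\alpha\in[0,1].
\]
Conversely, every algorithm with $f(1)\ge2s-s^2$ has $f(\alpha)\le2s(1-s)+s^2\alpha$ for all $\alpha\le2-1/s$. In particular, the best robustness compatible with consistency $2s-s^2$ is $2s(1-s)$.
\end{theorem}

\begin{proof}
The converse is Lemma~\ref{lem:upper}(ii). For the guarantee, we first note that every system satisfies
\[
H_\alpha\le\delta(1-b)^2W=\delta\bigl(\sqrt W-\sqrt q\bigr)^2 .
\]
For $\alpha=1$ both sides vanish. For $\alpha<1$, this follows from Lemma~\ref{lem:narrow}(ii) and Lemma~\ref{lem:reduce} with $\nu=0$.

Let $S=\tau(W-q)=\opt-B$. The function $u\mapsto\sqrt{S+u}-\sqrt u$ is positive and decreasing, and $B\le\tau q$. Hence
\[
\tau H_\alpha\le\delta\bigl(\sqrt{S+\tau q}-\sqrt{\tau q}\bigr)^2\le\delta\bigl(\sqrt{\opt}-\sqrt B\bigr)^2=\delta s^2\,\opt .
\]
Claim~\ref{cl:regret} now gives $f(\alpha)\ge1-(1-s)^2-\delta s^2=2s(1-s)+s^2\alpha$.
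\end{proof}

Taking $s=1/2$ raises the lower bound in \eqref{eq:old} to $1/2+\alpha/4$, which closes the gap for that algorithm. If $\alpha<1$ is known, the choice $s=1/(2-\alpha)$ gives the ratio $1/(2-\alpha)$.

\section{Impossibility Results}\label{sec:impossible}

The bounds in this section apply to all online algorithms, including randomized ones. Part (i) of the next lemma and the corollary are due to \cite{BCL26}.

\begin{lemma}\label{lem:upper}
Every algorithm satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item $f(\alpha)\le1/(2-\alpha)$ for all $\alpha\in[0,1]$.
\item If $s\in[1/2,1)$ and $f(1)\ge2s-s^2$, then $f(\alpha)\le2s(1-s)+s^2\alpha$ for all $\alpha\in[0,2-1/s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1)$, $s\in[1/2,1)$ and $k=1-s$. Take $X_1=1$, and let $X_2=1/\alpha$ with probability $\alpha s/(k+\alpha s)$ and $0$ otherwise. Then
\[
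\opt=\frac1{k+\alpha s},\qquad \E[X_2]=s\cdot\opt,\qquad\Pr[X_2=0]=k\cdot\opt .
\]
Let $\pi$ be the probability that the algorithm rejects $X_1$ when $\tilde v=1$. The constant prediction $1$ has quality $\alpha$, so
\begin{equation}\label{eq:pi}
f(\alpha)\le(1-\pi)(k+\alpha s)+\pi s .
\end{equation}
For $s=1/(2-\alpha)$ we have $k+\alpha s=s$, which proves (i). The case $\alpha=0$ follows by monotonicity, and $\alpha=1$ is trivial.

Under the exact prediction $\tilde v=M$, the algorithm loses at least $\pi\Pr[X_2=0]=\pi k\cdot\opt$. So the hypothesis $f(1)\ge1-k^2$ of (ii) forces $\pi\le k$. If $\alpha\le2-1/s$, then $k+\alpha s\le s$, and the right side of \eqref{eq:pi} is non-decreasing in $\pi$. Its value at $\pi=k$ is $2sk+s^2\alpha$. The case $\alpha=0$ follows by monotonicity if $s>1/2$, and from (i) if $s=1/2$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $f(0)\ge1/2$, then $f(\alpha)\le\min\{1/(2-\alpha),3/4\}$ for all $\alpha$.
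\end{corollary}

\begin{proof}
If $f(1)>3/4$, then $f(1)\ge2s-s^2$ for some $s\in(1/2,1)$. This gives $f(0)\le2s(1-s)<1/2$, a contradiction. So $f(\alpha)\le f(1)\le3/4$, and Lemma~\ref{lem:upper}(i) supplies the other bound.
\end{proof}

By Lemma~\ref{lem:upper}, an algorithm with consistency exactly $2s-s^2$ satisfies $f\le F_s$, where
\[
F_s(\alpha)=\begin{cases}2s(1-s)+s^2\alpha,&\alpha\le2-1/s,\\[2pt]\min\{1/(2-\alpha),\ 2s-s^2\},&\alpha\ge2-1/s.\end{cases}
\]
Theorem~\ref{thm:main} says that $F_{1/2}$ is attained. For $s=1/(1+\delta)$, the function $F_s$ agrees with $1/(2-\alpha)$ at both $1-\delta$ and $1-\delta^2$. The next proposition therefore shows that $F_s$ is not attained for $200/201\le s<1$. Its proof is in Appendix~\ref{app:deferred}.

\begin{proposition}\label{prop:no}
Let $0<\delta\le1/200$, $\alpha=1-\delta$ and $\beta=1-\delta^2$. No algorithm has both $f(\alpha)\ge1/(2-\alpha)$ and $f(\beta)\ge1/(2-\beta)$.
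\end{proposition}

\appendix

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

We extend \eqref{eq:linear} in three steps. The height stays equal to $b$ throughout.

\subsubsection*{From Narrow to Bernoulli Systems}

Fix $\alpha\in(0,\bar\alpha]$. We use induction on the number of variables. A Bernoulli system that is not $\alpha$-narrow has two values with $v_i<\alpha v_j$. For each index $l$, let $o_l=\Pr[A_l>0]/\Pr[A_l=0]$. Let $S$ be the random set of indices of non-zero variables. For any function $\varphi$ of this set,
\[
\frac{\E[\varphi(S)]}q=\sum_T\varphi(T)\prod_{l\in T}o_l ,
\]
where $T$ ranges over all sets of indices.

The quantities $W$, $K$ and $H_\alpha$ are the expectations of $\max\{N,1\}$, of $2(\min\{N,3/2\}-1)^+$ and of $L_\alpha$. Each of these functions satisfies $\varphi(T\cup\{i,j\})=\varphi(T\cup\{j\})$. Indeed, when $v_j$ is present we have $v_i<\alpha N$, so $v_i$ affects neither the maximum nor the loss. Consequently,
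\[
\frac{\E[\varphi(S)]}q=a_\varphi+a'_\varphi\,o_i+a''_\varphi\,o_j(1+o_i),
\]
with coefficients that do not depend on $o_i$ or $o_j$. For $\varphi=\max\{N,1\}$, both $a'_\varphi$ and $a''_\varphi$ are positive.

Keep the other odds fixed, and use $o_i$ and $o_j(1+o_i)$ as coordinates. They range over the whole non-negative quadrant. The condition $W/q=1/b^2$ defines a segment with one endpoint on each axis. On this segment,
\[
\frac{H_\alpha+\nu(\alpha)K}W=b^2\,\frac{H_\alpha+\nu(\alpha)K}q
\]
is an affine function, so it is largest at an endpoint. There $o_i=0$ or $o_j=0$, so the endpoint is a Bernoulli system of height $b$ with fewer variables. The induction hypothesis gives \eqref{eq:linear}.

\subsubsection*{From Bernoulli to Finite Support}

Suppose that all $A_i$ have finite support. For each non-zero value $u$ of $A_i$, take an independent variable $A_i^u\in\{0,u\}$ with
\[
\Pr[A_i^u=u]=\frac{\Pr[A_i=u]}{\Pr[A_i\le u]}<1 .
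\]
Then $\max_uA_i^u$ has the distribution of $A_i$, and we may identify the two. Replace each $A_i$ by the variables $A_i^u$. This leaves $N$ unchanged and can only enlarge the set of non-zero values that occur, so $L_\alpha$ does not decrease. Next, merge all variables with the same value $u$ by taking their maximum, which changes neither $N$ nor $L_\alpha$.

The result is a Bernoulli system with the same $q$, $W$ and $K$, and with $H_\alpha$ at least as large. This proves \eqref{eq:linear} for $\alpha\in(0,\bar\alpha]$. With finite support, $H_0=H_\alpha$ for all small $\alpha>0$, so the case $\alpha=0$ follows from the continuity of $\nu$ and $c$.

\subsubsection*{From Finite Support to General Distributions}

Let $\eta\in(0,1)$ and $\alpha'=\alpha/(1+\eta)$. If $A_i>0$, let $A_i'$ be the largest integer power of $1+\eta$ that does not exceed $\min\{A_i,1/\eta\}$. Otherwise let $A_i'=0$. Put $N'=\max_iA_i'$.

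If $A_i>0$ and $A_i\ge\alpha N$, then $0<A_i'\le A_i$ and $A_i'\ge\alpha'N'$. Hence
\[
L_\alpha(A)\le L_{\alpha'}(A')+(N-N').
\]
Now multiply every $A_i'$ by $\E[N]/\E[N']\ge1$. This does not decrease the loss. It yields a system $A''$ with finite support that has the same $q$ and the same $W=q+\E[N]$ as $A$. By the previous step,
\[
H_\alpha(A)\le c(\alpha')W-\nu(\alpha')K(A'')+\E[N-N'] .
\]
As $\eta\to0$, dominated convergence gives $\E[N-N']\to0$ and $K(A'')\to K(A)$. This proves \eqref{eq:linear} for $A$. \qed

\section{Deferred Proof}\label{app:deferred}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Let $r=\sqrt{\delta/2}\le1/20$, and take $X_1=\alpha$. Independently, let $X_2=\beta$ and $X_3=1$, each with probability $1-r$ and zero otherwise. Then
\[
\opt=1-\delta r^2-\delta^2r(1-r)\le1 .
\]
Let $\pi$ be the probability that the algorithm rejects $X_1$ when $\tilde v=\alpha$.

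The constant prediction $\alpha$ has quality $\alpha$. Under it, the expected loss against the prophet is at least
\[
(1-\pi)(\opt-\alpha)\ge\delta-\frac{\delta^2}2-\delta^2r-\pi\delta .
\]
If $f(\alpha)\ge1/(2-\alpha)$, this loss is at most $\delta/(1+\delta)$. Rearranging gives
\[
\pi\ge\frac\delta{1+\delta}-\frac\delta2-\delta r\ge0.4\,\delta .
\]

Next, predict $\alpha$ when $M=\alpha$, and $\beta$ otherwise. This prediction has quality $\beta$. The event $M=\alpha$ contributes at least $\pi\alpha r^2\ge0.19\,\delta^2$ to the loss. On the disjoint event $X_2=\beta$, the prediction says nothing about $X_3$. Conditioned on this event, the algorithm earns at most $\max\{\alpha,\beta,1-r\}=\beta$ in expectation, while the prophet earns $\beta+(1-r)\delta^2$. This event thus contributes at least $(1-r)^2\delta^2\ge0.9\,\delta^2$.

The total loss exceeds $\delta^2$. But $f(\beta)\ge1/(2-\beta)$ allows a loss of at most $\delta^2/(1+\delta^2)$.
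\end{proof}

\end{document}
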